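# Topological boundedness in the MMP with scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be any variety that appears in an MMP with ample scaling of a smooth projective variety $X$. We prove that the local class group of $Y$ at a hyperquotient singularity has order at most the sum of the even Betti numbers of $X$. No bigness is assumed, the bound does not depend on the ample divisor, and the other singularities of $Y$ may be arbitrary. The proof counts algebraic cycles on a loop space shared by $X$ and $Y$.

*All varieties are defined over $\mathbb C$.*

## 1. Introduction

Controlling the Cartier index is a central difficulty in the termination problem for the Minimal Model Program (MMP). Han, Qi and Zhuang [HQZ25] used local volumes to bound the index in every general type MMP, and Hashizume [Has26] has since proved that these MMPs terminate. Without bigness, Hacon and Wang [HW26] bound the index along an MMP with scaling as a step toward its termination. Their bound is ineffective and is tied to the scaling divisor.

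For threefolds, Cascini and Zhang [CZ14] bound the index by the topology of the starting variety. See [HLZ25] for further effective results in low dimension. We give a topological bound in all dimensions, for the class of singularities that generalizes the terminal threefold ones.

### 1.1. Boundedness

For a point $y$ of a $\mathbb Q$-factorial variety $Y$, not necessarily closed, put $\mathrm{Cl}_y=\mathrm{Cl}(\mathcal O_{Y,y})$. We call $y$ a *hyperquotient* point if the abelian cover attached to some finite subgroup of $\mathrm{Cl}_y$ is a local complete intersection (lci). This holds when the index one cover is lci, so it holds for all terminal threefold singularities [Rei87]. Write $b_{\rm ev}(X)=\sum_p b_{2p}(X)$.

**Theorem 1.1** (see Theorem 4.1). *Let $X$ be a smooth projective variety. Let $X\dashrightarrow Y$ be a sequence of steps of a $K_X$-MMP with scaling of an ample $\mathbb R$-divisor. Then*
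$$|\mathrm{Cl}_y|\le b_{\rm ev}(X)$$
*at every hyperquotient point $y\in Y$. In particular:*

1. *every Weil divisor has Cartier index at most $b_{\rm ev}(X)$ at $y$;*
2. *$\mathrm{mld}(y,Y)$ lies in a finite set depending only on $\dim X$ and $b_{\rm ev}(X)$.*

The variety $X$ may have any Kodaira dimension and may be uniruled. Infinitely many $Y$ can occur as the ample divisor varies. The same number also controls all the points together.

**Theorem 1.2.** *In the setting of Theorem 1.1, let $y_1,\dots,y_k$ be distinct hyperquotient points such that $Y$ is factorial at every proper generization of each $y_i$. Then*
$$1+\sum_i\bigl(|\mathrm{Cl}_{y_i}|-1\bigr)\le b_{\rm ev}(X).$$

These results fall short of an index bound for all singularities in an arbitrary MMP. By lower semicontinuity of minimal log discrepancies [Lan26], such a bound would imply termination. We use scaling to make one polytope bounded, and we use the hyperquotient hypothesis only in Section 5.1.

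### 1.2. Loop spaces

There are varieties $\widehat X\to X$ and $\widehat Y\to Y$, acted on by a torus $T$, which share a dense open set. The formal loops in this open set can be stratified using either model.

The strata coming from $X$ are indexed by a lattice, and each has the Chow ring of $X$. The strata coming from $Y$ are indexed by cosets of that lattice, with one coset for each character of $\mathrm{Cl}_y$. We define a rational equivalence which allows loops to pass between strata, and we count independent cycles of a fixed degree in both ways.

Several ideas come from earlier work.

- Givental [Giv95] proposed the equivariant cohomology of loop spaces as a model for quantum cohomology, and González and Woodward [GW19] related quantum cohomology to the toric MMP.
- McLean [McL20] compared birational Calabi–Yau manifolds through the Floer theory of a common open set. Our count is an algebraic relative of his argument.
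- The finite dimensional models are Drinfeld's [Dri02].
- Twisted arcs and jets on hyperquotient singularities are studied in [Yas04, NS22].
- Lemma 5.1 combines Reguera's curve selection argument [Reg06] with a discrepancy estimate in the spirit of [dFD16].

### 1.3. Outline of the article

Section 2 introduces $\widehat X$, $\widehat Y$ and the degree of a loop. Section 3 constructs the rational equivalence. Section 4 proves the theorems, assuming that certain linear functionals exist. Section 5 constructs those functionals.

## 2. Preliminary

### 2.1. Models and covers

Let $\varphi\colon X\dashrightarrow Y$ be as in Theorem 1.1, with exceptional prime divisors $E_j$. The variety $Y$ is projective, $\mathbb Q$-factorial and terminal. Write $K=K_X$, and write $\varphi^*$ for the birational pullback.

Call a divisor on $X$ *$Y$-ample* if it has the form $\varphi^*H'+\sum c_jE_j$, with $H'$ ample on $Y$ and all $c_j>0$. This is an open condition.

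**Lemma 2.1.** *There is an ample $\mathbb Q$-divisor $A$ on $X$ such that $K+A$ is $Y$-ample.*

*Proof.* Let $H$ be the scaling divisor. For some $t>0$, the divisor $\varphi_*(K+tH)$ is nef and $\varphi$ is $(K+tH)$-non-positive. Add to $tH$ a small positive multiple of a $Y$-ample divisor, then perturb the coefficients to make them rational. ∎

Let $y\in Y$ be a hyperquotient point, with finite subgroup $\Gamma\subseteq\mathrm{Cl}_y$. The corresponding cover is lci and terminal, hence regular in codimension two. By purity [SGA2, X, Théorème 3.4], the cover attached to any larger finite subgroup is étale over it. That cover is also totally ramified over $y$. Hence $\Gamma=\mathrm{Cl}_y$.

### 2.2. A common torus cover

Let $\Lambda$ be the free abelian group on a finite set of prime divisors of $X$. We take the set large enough that it contains the $E_j$ and the components of $K$ and $A$, and that $\varphi_*\Lambda$ generates $\mathrm{Cl}_y$ at the given hyperquotient points. We choose the representatives $K$ and $A$ to be linearly independent.

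Put $\rho=\operatorname{rk}\Lambda$ and $T=\mathrm{Hom}(\Lambda,\mathbb G_m)$, and set
$$\widehat X=\mathrm{Spec}_X\bigoplus_{D\in\Lambda}\mathcal O_X(D),\qquad \widehat Y=\mathrm{Spec}_Y\bigoplus_{D\in\Lambda}\mathcal O_Y(\varphi_*D).$$

The first is a $T$-torsor over $X$. For the second, let $\Lambda_y$ be the image of $\Lambda$ in $\mathrm{Cl}_y$. Étale locally over $y$, the variety $\widehat Y$ is the product of a torus with the cover attached to $\Lambda_y$. The stabilizer of the fiber over $y$ is $\mathrm{Hom}(\Lambda_y,\mathbb C^*)$. Thus $\widehat Y$ is terminal, and it is lci over the given hyperquotient points.

Choose two bases of $\Lambda_{\mathbb Q}$ consisting of elements of $\Lambda$.

- The $A_1,\dots,A_\rho$ are very ample, and $A$ is a positive combination of them. We take their rays so close to that of $A$ that some linear form is positive on $K$ and on all $A_i$.
- The $H_1,\dots,H_\rho$ are $Y$-ample, each $\varphi_*H_i$ is very ample, and $K+A$ is a positive combination of them.

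Both $\widehat X$ and $\widehat Y$ are covered by spectra of finitely generated homogeneous localizations of $\bigoplus_D H^0(X,D)$. So there is a finitely generated graded subring $R$ such that both are open in $V=\mathrm{Spec}\,R$. We require $R$ to contain all sections of the $A_i$ and the $H_i$. The sections of $A_i$ have no common zero on $\widehat X$, and those of $H_i$ have none on $\widehat Y$.

Since $K\in\Lambda$, there is a nowhere vanishing top form $\Omega$ on $\widehat X$, homogeneous of degree $-K$. The set $\widehat Y\setminus\widehat X$ has codimension at least two in $\widehat Y$. Hence $\Omega$ generates $\omega_{\widehat Y}$, and every divisor over $\widehat Y$ with center in $\widehat Y\setminus\widehat X$ has log discrepancy at least $2$.

**Definition 2.2.** A *sector* is a pair $(g,Z)$, where $g\in T$ and $Z$ is an irreducible component of the fixed locus $\widehat Y^g$ at whose generic point $\widehat Y$ is lci.

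There are finitely many sectors. One of them is $(1,\widehat Y)$.

### 2.3. Loops

A *loop* $\gamma$ is a $\kappa((z))$-point of $\widehat X\cap\widehat Y$, where the field $\kappa=\kappa(\gamma)$ is generated over $\mathbb C$ by the coefficients of $\gamma$. For $\beta\in\Lambda^\vee_{\mathbb Q}$, the operator $z^\beta$ multiplies functions of degree $D$ by $z^{\beta(D)}$.

Because $X$ and $Y$ are proper, there are unique elements
$$\beta_X(\gamma)\in\Lambda^\vee,\qquad \beta_Y(\gamma)\in\tfrac1r\Lambda^\vee$$
such that $z^{-\beta_X}\gamma$ is an arc in $\widehat X$ and $z^{-\beta_Y}\gamma$ is an arc in $\widehat Y$ over $\kappa[[z^{1/r}]]$. Here $r$ is any integer making all divisors in $r\varphi_*\Lambda$ Cartier.

The level sets of $\beta_X$ and $\beta_Y$ are the *$X$-strata* and *$Y$-strata*. The *center* of $\gamma$ on $\widehat Y$ is the value of $z^{-\beta_Y}\gamma$ at $z=0$.

The number $\beta_X(A_i)$ is the least order along $\gamma$ of a section of $A_i$. Likewise $\beta_Y(H_i)$ is the least order of a section of $H_i$. All these sections are regular on both $\widehat X$ and $\widehat Y$, so
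$$\beta_X(A_i)\ge\beta_Y(A_i),\qquad \beta_X(K+A)\le\beta_Y(K+A).\tag{2.1}$$
We write $\beta\le b$ if $\beta(H_i)\le b(H_i)$ for all $i$.

Applying $\mathbb C$-derivations of $\kappa$ to $\gamma$ gives a $\kappa$-subspace $T_\gamma\subseteq\gamma^*T_V$, which is contained in a $\kappa[[z]]$-lattice. We call $\gamma$ *stable* if $T_\gamma$ also contains a lattice. In that case $\deg\gamma$ is the relative codimension of $T_\gamma$ with respect to any lattice on whose basis $\Omega$ takes a unit value. The same definition applies on any smooth variety with a volume form.

In characteristic zero, derivations compute transcendence degrees. So an arc in $\widehat X$ is stable exactly when it is the generic point of the preimage of a subvariety of some jet scheme. Its degree is then the codimension of that subvariety.

Let $v$ be a system of étale coordinates along $\gamma$, and put $J=dv/\Omega$. Comparing lattices gives
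$$\deg(z^\beta\gamma)=\deg\gamma-\beta(K),\qquad \operatorname{codim}v(\gamma)=\deg\gamma+\operatorname{ord}_\gamma J.\tag{2.2}$$

**Lemma 2.3.** *Let $\sum F_i$ be a simple normal crossing divisor on a resolution of $\widehat Y$, containing the exceptional locus. Let $a_i$ be the log discrepancy of $F_i$. If $\gamma$ is stable and $b=\beta_Y(\gamma)$, then*
$$\deg\gamma+b(K)\ge\sum a_i\operatorname{ord}_{z^{-b}\gamma}F_i.$$

*Proof.* Differentiating coefficients does not lower the order of a series. So $z^{-b}T_\gamma$ consists of logarithmic tangent vectors along the lifted arc. On any tuple of such vectors, $\Omega$ has order at least the right-hand side. Apply this to a basis, chosen in $T_\gamma$, of the lattice spanned by $T_\gamma$. ∎

The same proof works over other base fields of characteristic zero, and for an affine space in place of $\widehat Y$.

## 3. Cycles on the loop space

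### 3.1. Finite dimensional models

Embed $V$ in an affine space by homogeneous coordinates $x=(v,w)$, where $v$ has $\dim V$ entries. After reordering the coordinates, we can choose homogeneous equations $f$ of $V$, as many as there are entries of $w$, and a homogeneous polynomial $\Delta$, with these properties:

- $\det(\partial f/\partial w)$ divides $\Delta$;
- $\{f=0,\ \Delta\ne0\}$ is a nonempty open subset of $\widehat X\cap\widehat Y$;
- $\Delta$ vanishes to order one along some divisor of $\widehat X$.

Section 5.1 imposes finitely many further divisibility conditions on $\Delta$.

To study loops with $\operatorname{ord}x_i\ge n_i$, replace $x_i$ by $z^{n_i}x_i$. Then multiply $f$ and $\Delta$ by powers of $z$, so that they are polynomials in $z$ and $x$ and the divisibility persists. The loops become arcs. We make such substitutions without changing notation.

For a ring $B$ and a monic polynomial $q\in B[z]$, let $B[z]^\wedge$ denote the $zq$-adic completion. Define $\mathcal D_e(B)$ to be the set of pairs $(q,x)$, with $q$ monic of degree $e$ and $x$ a vector over $B[z]^\wedge$, such that
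$$f(x)=0,\qquad \Delta(x)=q\cdot\text{unit}.$$
A geometric point of $\mathcal D_e$ consists of a loop at $z=0$ and a formal germ in $V$ at each nonzero root of $q$.

Increasing the $n_i$ replaces $\mathcal D_e$ by a closed subfunctor and shifts $e$. The cycles constructed below therefore do not depend on the $n_i$.

**Lemma 3.1** (cf. [Dri02]). *We have $\mathcal D_e\cong S_e\times\mathbb A^\infty$ with $S_e$ of finite type. The map $(q,x)\mapsto(q,v)$ is the product of a quasi-finite map on $S_e$ and the identity of $\mathbb A^\infty$.*

*Proof.* Put $\pi=zq$. Write $w=\bar w+\pi^2\omega$ with $\deg\bar w<2\deg\pi$. The condition on $\Delta$ depends only on $x$ modulo $\pi^2$.

Let $M=(\partial f/\partial w)(v,\bar w)$. There is a matrix $M'$ with $M'M=MM'=q$. Taylor expansion turns $f(x)=0$ into
$$M'f(v,\bar w)+q\pi^2\bigl(\omega+z\pi M'Q(\omega)\bigr)=0$$
for a polynomial map $Q$. This is solvable exactly when $q\pi^2$ divides $M'f(v,\bar w)$, and then $\omega$ is unique.

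That condition involves only $q$, $\bar w$ and $v\bmod\pi^3$. The other $\pi$-adic digits of $v$ are free. Quasi-finiteness holds because $v$ is étale where $\Delta\neq0$. ∎

We use only *points of finite codimension*, meaning generic points of preimages of subvarieties of some $S_e\times\mathbb A^M$. Their local rings are Noetherian. Intersection theory for them takes place at a finite level.

Define $\mathcal D'_e$ in the same way, but with $q(0)$ invertible and with the $q$-adic completion. By the Chinese remainder theorem, multiplying polynomials gives an étale *factorization map*
$$\mathcal D_{e_1}\times\mathcal D'_{e_2}\supseteq\{q_1,q_2\text{ coprime}\}\longrightarrow\mathcal D_{e_1+e_2}.\tag{3.1}$$

Let $\mathcal G_e\subseteq\mathcal D'_e$ be the open set where all germs lie in $\widehat X$. It is nonempty by the third property of $\Delta$. It is also formally smooth, with tangent space the sections of $x^*T_{\widehat X}$. Indeed, $x$ lifts over nilpotent extensions because $\widehat X$ is smooth, and Weierstrass preparation then determines $q$.

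For a stable loop $C$ with $\operatorname{ord}_C\Delta=e_0$, let $C^{[e]}$ be the reduced closure in $\mathcal D_e$ of the image of $C\times\mathcal G_{e-e_0}$. We regard it as a cycle, and set $C^{[e]}=0$ if $e<e_0$.

For a point $\xi\in\mathcal D_e$ of finite codimension, define
$$\delta(\xi)=\operatorname{codim}(q,v)(\xi)-e-\sum_{\zeta}\operatorname{ord}_\zeta J(x),$$
where $\zeta$ runs over the distinct roots of $zq$.

**Lemma 3.2.**

1. *The function $\delta$ increases under proper specialization. It increases by exactly one on passing to a prime divisor.*
2. *Every generic point of $C^{[e]}$ has $\delta=\deg C$.*
3. *The germ $\gamma$ of $\xi$ at the origin is stable. If the other germs of $\xi$ lie in $\widehat Y$, then $\delta(\xi)\ge\deg\gamma$, with equality only if $\xi$ is a generic point of $\gamma^{[e]}$.*

*Proof.* (1) The function $J$ is a unit where $z\Delta\neq0$. For large $l$, the total orders of $(z\Delta)^lJ$ and $(z\Delta)^lJ^{-1}$ are upper semicontinuous, and their sum is constant. So the total order of $J$ is unchanged by specialization. The claim now follows from Lemma 3.1.

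(2) The tangent space of $\mathcal G_{e'}$ injects into the variations of $v$, with colength equal to the total order of $J$. So the factor $\mathcal G_{e'}$ contributes zero to $\delta$. The origin contributes $\deg C$ by (2.2).

(3) Stability follows from (2.2). A point of a product has codimension at least the sum of the codimensions of its projections. By factorization, we may therefore consider each nonzero root $\zeta$ separately.

Suppose $\zeta$ has multiplicity $e'$. The polynomial $(z-\zeta)^{e'}$ has codimension at least $e'-1$. Apply Lemma 2.3 and (2.2) over $\mathbb C(\zeta)$, on a log resolution of $\{\Delta=0\}$ and $\widehat Y\setminus\widehat X$. They show that $v$ has codimension at least $\operatorname{ord}_\zeta J+1$. If the germ is centered outside $\widehat X$, the codimension is at least $\operatorname{ord}_\zeta J+2$.

This proves the inequality. In the case of equality, $\xi$ lies on $\gamma^{[e]}$, and it is a generic point by (1) and (2). ∎

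### 3.2. Rational equivalence

The torus $G=T\times\mathbb G_m$ acts on loops, the second factor by rescaling $z$. If $s\in R$ has degree $D$, then the coefficient of $z^j$ in $s(\gamma)$ has a weight which we write as $D+ju$.

A *cylinder* is a $G$-invariant stable loop. We write $\chi_h$ for the weight of a homogeneous function $h$.

**Proposition 3.3.** *Let $C$ be a cylinder and let $h\in\kappa(C)^*$ be homogeneous. There is a unique formal sum of cylinders $\operatorname{div}_C(h)$ such that*
$$\operatorname{div}_C(h)^{[e]}=\operatorname{div}_{C^{[e]}}(h)\quad\text{for all }e.$$
*It has the following properties.*

1. *Each term has degree $\deg C+1$.*
2. *On each term, $\beta_X(A_i)$ and $\beta_Y(H_i)$ are at least as large as on $C$.*
3. *Each $Y$-stratum contains finitely many terms.*
4. *The terms in the $X$-stratum of $C$ form the ordinary divisor of $h$, computed on the jet schemes of $\widehat X$.*

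*Proof.* Consider a component of $\operatorname{div}_{C^{[e]}}(h)$. At its generic point write $q=z^{e_1}q_2$ with $q_2(0)\ne0$. Under (3.1), the cycle $C^{[e]}$ pulls back to $C^{[e_1]}\times\overline{\mathcal G}_{e-e_1}$, and $h$ comes from the first factor.

So the component belongs to $C'^{[e]}$, where $C'$ is a prime divisor of $C^{[e_1]}$ on which $q=z^{e_1}$. Its multiplicity is that of $C'$, and does not depend on $e$. The loop $C'$ is stable, and it is invariant because $G$ is connected. This proves existence and uniqueness.

Part (1) follows from Lemma 3.2. Part (2) holds because the coefficients of $s(\gamma)$, for $s\in R$, are regular functions on $\mathcal D_e$.

For (3), note that $(\widehat Y,\varepsilon\operatorname{div}\Delta)$ is klt for small $\varepsilon>0$. Lemma 2.3 therefore bounds $\operatorname{ord}\Delta$ on the stable loops of bounded degree in a fixed $Y$-stratum. All terms in that stratum thus appear on a single $\mathcal D_e$.

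For (4), translate so that $\beta_X(C)=0$, and take all $n_i=0$. The open part of $\mathcal D_e$ where all germs lie in $\widehat X$ is formally smooth over each jet scheme of $\widehat X$, by the argument used for $\mathcal G_e$. On this open set, $C^{[e]}$ is the pullback of the closure of $C$. Smooth pullback commutes with taking divisors. ∎

Fix $L>0$. From now on, we set to zero every cylinder with $\beta_Y(K+A)>L$. By parts (2) and (3), this is compatible with taking divisors and makes each divisor a finite sum.

Let $\mathcal S=\mathrm{Sym}_{\mathbb Q}(\Lambda\oplus\mathbb Zu)$, with characters in degree one. Let $\mathcal Z$ be the free graded $\mathcal S$-module on the remaining cylinders. A *relation on $C$* is an element
$$\operatorname{div}_C(h)-\chi_hC\in\mathcal Z.$$

Let $\sigma$ be a coefficient of $s(\gamma)$, for some homogeneous $s\in R$. Define an $\mathcal S$-linear operator on $\mathcal Z$ by
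$$\sigma\cdot C=\begin{cases}\operatorname{div}_C(\sigma)&\text{if }\sigma|_C\ne0,\\ \chi_\sigma C&\text{if }\sigma|_C=0.\end{cases}$$

**Lemma 3.4.** *The operator $\sigma$ sends a relation on $C$ to an $\mathcal S$-linear combination of relations on specializations of $C$ on which $\sigma$ vanishes.*

*Proof.* This is clear if $\sigma|_C=0$, so assume otherwise.

For each prime divisor $C'^{[e]}$ arising from $h$ or $\sigma$, take the tame symbols $\pm h^{\operatorname{ord}\sigma}/\sigma^{\operatorname{ord}h}$ on the normalization of $C^{[e]}$. Let $t_{C'}$ be the product of their norms. By the product structure in the proof of Proposition 3.3, $t_{C'}$ is a homogeneous element of $\kappa(C')^*$, independent of $e$. Its weight is
$$\operatorname{ord}_{C'}(\sigma)\chi_h-\operatorname{ord}_{C'}(h)\chi_\sigma.$$

Tame symbols satisfy $\sum\operatorname{div}(t_{C'})=0$. This is the identity $d\circ d=0$ in the cycle complex of Milnor K-theory [Ros96]. If $\sigma|_{C'}\ne0$, then $t_{C'}=\sigma^{-\operatorname{ord}_{C'}h}$. Rearranging gives
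$$\sigma\cdot\bigl(\operatorname{div}_C(h)-\chi_hC\bigr)=\sum_{\sigma|_{C'}=0}\bigl(\operatorname{div}_{C'}(t_{C'})-\chi_{t_{C'}}C'\bigr).\qquad∎$$

## 4. Boundedness of sectors

Let $\alpha(X)\le b_{\rm ev}(X)$ be the dimension of the span of the algebraic classes in $H^*(X,\mathbb Q)$.

**Theorem 4.1.** *The number of sectors is at most $\alpha(X)$.*

*Proof of Theorems 1.1 and 1.2, assuming Theorem 4.1.* Every $g\in\mathrm{Hom}(\mathrm{Cl}_y,\mathbb C^*)$ fixes the fiber of $\widehat Y$ over $y$, and $\widehat Y$ is lci along that fiber. So each such $g$ occurs in a sector. This bounds $|\mathrm{Cl}_y|$ and gives (1). Part (2) follows because $\mathrm{mld}(y,Y)\le\dim X$ [Lan26, Corollary 1.4].

In Theorem 1.2, the closure of the fiber over $y_i$ is a component of $\widehat Y^g$ for each nontrivial character $g$ of $\mathrm{Cl}_{y_i}$. These sectors are distinct from one another and from $(1,\widehat Y)$. ∎

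### 4.1. Functionals

Choose a countable algebraically closed field $k\subset\mathbb C$ over which all our data are defined. A cycle on $X$ is *in general position* if its components meet every $k$-subvariety properly.

Every cycle is rationally equivalent to one in general position. This follows from the usual proof of Chow's moving lemma [Ful98, §11.4]. One chooses the centers of projection and the final translation generic over a countable field of definition containing $k$.

For a subvariety $W\subseteq X$ and $\beta\in\Lambda^\vee$, let $C_\beta(W)$ be $z^\beta$ times the generic arc of $\widehat X$ centered over $W$. Extend this linearly in $W$.

For $b\in\Lambda^\vee_{\mathbb Q}$ and $\chi=D+ju$, put $\chi(b)=j-b(D)$. Let $\mathbb K$ be a nonprincipal ultrapower of $\mathbb Q$, indexed by $m\in\mathbb N$.

**Theorem 4.2.** *Let $(g,Z)$ be a sector, and let $b\in\Lambda^\vee_{\mathbb Q}$ satisfy $\exp(2\pi ib)=g$. Then the $Y$-stratum $b$ contains a cylinder centered at the generic point of $Z$.*

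*If moreover $b(K+A)\le L$, there is a $\mathbb Q$-linear map $\Phi_{b,Z}\colon\mathcal Z\to\mathbb K$ with the following properties.*

1. *It kills all relations, and $\Phi_{b,Z}(\chi c)=\chi(b)\Phi_{b,Z}(c)$ for every character $\chi$ and every $c\in\mathcal Z$.*
2. *It vanishes on cylinders with $\beta_Y\not\le b$.*
3. *It is nonzero on a cylinder with $\beta_Y=b$ exactly when that cylinder is centered at the generic point of $Z$.*
4. *For $W$ in general position, $\Phi_{b,Z}(C_\beta(W))$ depends only on $\beta$ and on the cohomology class of $W$.*

### 4.2. The count

*Proof of Theorem 4.1, assuming Theorem 4.2.* Consider the polytope
$$\Pi=\{\beta\in\Lambda^\vee_{\mathbb R}:\ \beta(A_i)\ge0\text{ for all }i,\quad \beta(K)\ge0,\quad \beta(K+A)\le1\}.$$
It has nonempty interior by the choice of the $A_i$. It is bounded because $\beta(A)\le1$ on it.

Let $\Psi$ be the direct sum of the maps $\Phi_{b,Z}$ with $b\in L\Pi$. Let $\mathcal Z^+\subseteq\mathcal Z$ consist of the elements of degree zero that involve only cylinders with $\beta_X(A_i)\ge0$ for all $i$. Let $d_L$ be the dimension of the $\mathbb K$-span of $\Psi(\mathcal Z^+)$. We estimate $d_L$ from both sides.

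*Upper bound.* Brion [Bri97, Theorem 2.1] shows that the equivariant Chow group of a torus action is generated over $\mathcal S$ by invariant subvarieties, with relations $\operatorname{div}_C(h)-\chi_hC$.

The jet schemes of $\widehat X$ are iterated affine bundles over the $T$-torsor $\widehat X$. Their equivariant Chow ring is therefore $\mathrm{CH}^*(X)_{\mathbb Q}[u]$.

Now take an element of degree zero supported in the $X$-stratum $\beta$. By Proposition 3.3, it is congruent modulo relations to a sum of two kinds of terms:

- elements $u^jC_\beta(W)$, with $W$ in general position;
- elements of degree zero in strata $\beta'\ne\beta$ with $\beta'(A_i)\ge\beta(A_i)$ for all $i$.

If $\beta(K)<0$, the stratum has no element of degree zero, by (2.2). If $\beta(K+A)>L$, all its cylinders are zero, by (2.1). So only the finitely many $\beta\in L\Pi\cap\Lambda^\vee$ contribute to $\mathcal Z^+$.

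Descending induction on $\beta(A)$ shows that $\Psi(\mathcal Z^+)$ lies in the span of the vectors $\Psi(C_\beta(W))$. By Theorem 4.2(4),
$$d_L\le\alpha(X)\cdot|L\Pi\cap\Lambda^\vee|.\tag{4.1}$$

*Lower bound.* For each sector $(g,Z)$, choose a cylinder centered at the generic point of $Z$, in some $Y$-stratum $b_0$ with $\exp(2\pi ib_0)=g$. Its translates give a cylinder $C_{b,Z}$ in each stratum $b\in b_0+\Lambda^\vee$.

By (2.2), there is a constant $c_0$ such that $\deg C_{b,Z}\le0$ whenever $b(K)\ge c_0$. If also $b\in L\Pi$, then (2.1) gives
$$u^{-\deg C_{b,Z}}\,C_{b,Z}\in\mathcal Z^+.$$

Order the pairs $(b,Z)$ by $b(K+A)$. By Theorem 4.2(2) and (3), the matrix of the $\Phi_{b,Z}$ on these elements is triangular with nonzero diagonal. So if there are $N$ sectors,
$$d_L\ge N\operatorname{vol}(\Pi)L^\rho-O(L^{\rho-1}).\tag{4.2}$$

Comparing (4.1) and (4.2) as $L\to\infty$ gives $N\le\alpha(X)$. ∎

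## 5. Construction of the functionals

We fix $(g,Z)$ and $b$, and prove Theorem 4.2. The functional is first defined on the $Y$-stratum $b$ as a multiplicity. It is then extended to the other strata.

### 5.1. Twisted jets

Choose an invariant affine neighborhood $\widehat Y^\circ$ of the generic point of $Z$ which is a complete intersection
$$\{F_1=\dots=F_c=0\}\subset\mathbb A^M,$$
with homogeneous coordinates $x=(v,w)$ and homogeneous equations. We arrange that $\det(\partial F/\partial w)$ is nonzero on $\widehat Y^\circ$.

There are finitely many sectors. So we may assume from the outset that $\Delta|_{\widehat Y^\circ}$ lifts to a homogeneous polynomial divisible by this determinant.

For a coordinate $x_i$ of degree $D_i$, make the substitution of Section 3.1 with $n_i=\lceil b(D_i)\rceil$. Divide each $F_l$ by $z^{\lceil b(\deg F_l)\rceil}$. The arcs satisfying $F=0$ are then exactly the loops in the stratum $b$ with center in $\widehat Y^\circ$, together with degenerate arcs.

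In this subsection, $\mathcal D_e$ is formed from this presentation. It is the open part of the earlier space where all germs lie in $\widehat Y^\circ$. It therefore computes the terms of $\operatorname{div}_C(h)$ that lie in the stratum $b$ and are centered in $\widehat Y^\circ$. Call their sum $\operatorname{div}^\circ_C(h)$.

**Lemma 5.1.** *Let $C\ne C'$ be stable arcs satisfying $F=0$, with $C'$ in the closure $\overline C$ of $C$. Then $\deg C'>\deg C$.*

*Proof.* Put $e=\operatorname{ord}_{C'}\Delta$. Near $C'$, the first $e$ coefficients of $\Delta$ cut out the fiber $q=z^e$ of $\mathcal D_e$ in the arc space. That fiber has a Noetherian local ring at $C'$. So the maximal ideal $\mathfrak m$ of the domain $\mathcal O_{\overline C,C'}$ is finitely generated. It is nonzero, so Nakayama's lemma gives $\mathfrak m^l\ne\mathfrak m^{l+1}$ for all $l$.

By Weierstrass preparation, the arc space and $\mathcal D_e$ have the same completed local ring at $C'$. Hence the preimage of $\overline C$ in $\mathcal D_e$ contains a proper generization $\xi$ of $C'$.

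The germ of $\xi$ at the origin is a stable arc $C_1\in\overline C$. Lemma 3.2 gives
$$\deg C_1\le\delta(\xi)<\deg C'.$$
If $C_1\ne C$, repeat the argument. Degrees are bounded below by Lemma 2.3, so the process ends at $C$. ∎

Let $\mathcal T_m$ be the space of arcs $x$ in $\mathbb A^M$ such that $F(x)=z^m\tau$ for some vector of power series $\tau$.

Suppose $\operatorname{ord}\Delta(x)=e$ and $m>2e$. Newton's method gives a unique solution $x^\flat$ of $F=0$ which has the same $v$-coordinates as $x$ and satisfies $x^\flat\equiv x\bmod z^{m-e}$. On the locus $\operatorname{ord}\Delta=e$, the map $x\mapsto(x^\flat,\tau)$ identifies $\mathcal T_m$ with a product.

For a stable solution $C$ of $F=0$, let $\Theta_m(C)\in\mathcal T_m$ be the point with $x^\flat=C$ and $\tau$ generic.

On $\widehat Y^\circ$, the function $J$ is a homogeneous unit times $\det(\partial F/\partial w)$. Apply (2.2) to the coordinates $(v,F)$ on $\mathbb A^M$. For each stable $x\in\mathcal T_m$ with $m>2\operatorname{ord}\Delta(x)$, we get
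$$\operatorname{codim}x\ge cm+\deg x^\flat+c_1,\tag{5.1}$$
with equality exactly when $x=\Theta_m(x^\flat)$. The constant $c_1$ does not depend on $m$ or $x$.

Inversion of adjunction for complete intersections [EM04] says that $(\mathbb A^M,(F)^c\Delta^\varepsilon)$ is log canonical near $\widehat Y^\circ$ whenever $(\widehat Y^\circ,\Delta^\varepsilon)$ is. This holds for small $\varepsilon>0$. Lemma 2.3, applied to $\mathbb A^M$, then gives
$$\operatorname{codim}x\ge cm+\varepsilon\operatorname{ord}\Delta(x)-c_2\tag{5.2}$$
for every stable $x\in\mathcal T_m$, with $c_2$ constant.

We can now prove the first assertion of Theorem 4.2. The space $\mathcal T_m$ is cut out by $cm$ equations, and it contains the constant twisted arc at the generic point of $Z$. Take an irreducible component through this point. It is invariant, it is centered at the generic point of $Z$, and it has codimension at most $cm$. By (5.2), the order of $\Delta$ at its generic point $x$ is bounded independently of $m$. For large $m$, the arc $x^\flat$ is the required cylinder.

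**Proposition 5.2.** *Let $C$ be a cylinder satisfying $F=0$, and let $h\in\kappa(C)^*$ be homogeneous. For all large $m$, the ordinary divisor of $h$ on the closure of $\Theta_m(C)$ is $\Theta_m(\operatorname{div}^\circ_C h)$.*

*Proof.* Write $h$ as a quotient of homogeneous polynomials in the coefficients of $x$. It suffices to treat the case where $h$ is such a polynomial.

By (5.1), (5.2) and Lemma 2.3, there is an $e$, independent of $m$, that bounds $\operatorname{ord}\Delta$ on $C$ and on all terms of both divisors.

*Step 1. Approximate specializations are specializations.* Let $W_l$ be the set of solutions of $F=0$ whose truncation modulo $z^l$ lies in the closure of the truncation of $C$. These sets decrease, and their intersection is $\overline C$.

Fix $e'\le e$. The set $W_l\cap\{\operatorname{ord}\Delta=e'\}$ has finitely many components. As $l$ grows, each component either persists or is replaced by finitely many of larger degree, by Lemma 3.2(1). So the components of degree at most $\deg C+1$ eventually stop changing.

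Hence, for large $l$, every stable point of $W_l$ with $\operatorname{ord}\Delta\le e$ and degree at most $\deg C+1$ lies in $\overline C$. By Lemma 5.1, it is either $C$ or has degree exactly $\deg C+1$. The same argument for $W_l\cap\{h=0\}$ shows that those on which $h$ vanishes form a fixed finite set.

*Step 2. The components.* Let $x$ be a component of the divisor of $h$ on the closure of $\Theta_m(C)$. Then $x^\flat\in W_{m-e}$, and $h$ vanishes on $x^\flat$. Also $\deg x^\flat\le\deg C+1$ by (5.1).

By Step 1, equality holds. So $x=\Theta_m(C')$ for some $C'$ in a fixed finite set. The divisor therefore has the form $\sum n_{C'}\Theta_m(C')$.

*Step 3. The multiplicities.* Apply Section 3.1 to the equations $F-z^m\tau=0$. Use $(v,\tau)$ as the free coordinates, and allow all germs in $\mathbb A^M$ away from the origin. The resulting space contains $\mathcal D_e$ as the locus $\tau=0$. The function $\delta$ extends to it, with $J$ replaced by $\det(\partial F/\partial w)$ and a constant shift.

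The proof of Proposition 3.3(4), applied to $\mathbb A^M$, gives
$$\operatorname{div}_{\Theta_m(C)^{[e]}}(h)=\sum n_{C'}\Theta_m(C')^{[e]}.\tag{5.3}$$

We claim that $\Theta_m(C)^{[e]}$ meets $\{\tau=0\}$ properly, with intersection cycle $C^{[e]}$. At a finite level, $\tau=0$ is a finite system of equations. By Krull's theorem, each component $\xi$ of the intersection has $\delta(\xi)\le\deg C$.

By Lemma 3.2(3), the germ of $\xi$ at the origin has degree at most $\deg C$. It lies in $W_{m-e}$, so it equals $C$ by Step 1. The equality case of Lemma 3.2(3) now shows that $\xi$ is a generic point of $C^{[e]}$.

Conversely, every generic point of $C^{[e]}$ lies in the intersection. The intersection is transverse there, because $F$ is a submersion along the smooth locus of $\widehat Y^\circ$. This proves the claim.

For large $m$, the claim also holds for each $C'$. Intersect (5.3) with $\{\tau=0\}$. Proper intersections with Cartier divisors commute [Ful98, Theorem 2.4], so
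$$\operatorname{div}_{C^{[e]}}(h)=\sum n_{C'}C'^{[e]}.\qquad∎$$

### 5.2. The functional on one stratum

Grade the coefficients of $x$ by $\chi(b)$. All weights are nonnegative. The coefficients of weight zero record the center.

Let $x\in\mathcal T_m$ be an invariant stable point. Its center lies in $(\widehat Y^\circ)^g$. If the center is not the generic point of $Z$, put $\mu(x)=0$.

Otherwise, the fiber of the closure of $x$ over that point is a cone in the coordinates of positive weight. Let $\mu(x)$ be its weighted degree. This is the leading coefficient of its Hilbert series at $1$, multiplied by the product of the positive weights of the ambient coordinates. It is a positive rational number, and it is the same at all sufficiently high levels of truncation.

We need two standard properties of $\mu$.

- Additivity of Hilbert series gives $\mu(\operatorname{div}_x h)=\chi_h(b)\mu(x)$.
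- The number $\mu(x)$ is the equivariant class of the general fiber over $Z$. So it depends only on the equivariant Borel–Moore class of the closure of $x$ in the product of $(\widehat Y^\circ)^g$ with the space of positive weight coordinates.

For a cylinder $C$ in the stratum $b$, define
$$\Phi_0(C)=\bigl(\mu(\Theta_m(C))\bigr)_m\in\mathbb K$$
if $C$ is centered in $\widehat Y^\circ$, and put $\Phi_0(C)=0$ otherwise. Let a character $\chi$ act by $\chi(b)$.

By Proposition 5.2, $\Phi_0$ kills the relations in this stratum, once the terms in other strata are dropped. It satisfies Theorem 4.2(3) by construction.

### 5.3. Extension to all strata

*Proof of Theorem 4.2.* Set to zero all cylinders with $\beta_Y\not\le b$. This is compatible with the relations, by Proposition 3.3(2).

List the remaining $Y$-strata as $b=b_0,b_1,b_2,\dots$, with $b_i(K+A)$ non-increasing. Let $\mathcal Z_i$ be the submodule spanned by the cylinders in $b_0,\dots,b_i$. It is closed under taking divisors. We extend $\Phi_0$ to functionals $\Phi_i$ on $\mathcal Z_i$ by induction.

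Given $i>0$, choose $H\in\{H_1,\dots,H_\rho\}$ with $b_i(H)<b(H)$. Take a basis of $H^0(X,H)$ defined over $k$, and let $\sigma_1,\dots,\sigma_l$ be the coefficients of $z^{b_i(H)}$ in its members. They have a common weight $\chi$, and
$$\chi(b)=b_i(H)-b(H)\ne0.$$
They have no common zero in the stratum $b_i$.

Hence the operator $P=\sigma_1\cdots\sigma_l$ maps $\mathcal Z_i$ into $\mathcal Z_{i-1}$. By Lemma 3.4, it maps relations to combinations of relations in $\mathcal Z_{i-1}$. Modulo those relations, it acts on $\mathcal Z_{i-1}$ as multiplication by $\chi^l$. Therefore
$$\Phi_i=\chi(b)^{-l}\,\Phi_{i-1}\circ P$$
extends $\Phi_{i-1}$ and kills all relations. The $\Phi_i$ together define $\Phi_{b,Z}$, and properties (1)–(3) hold.

It remains to prove (4). The value $\Phi_{b,Z}(C_\beta(W))$ is computed by applying a fixed finite sequence of operators $\sigma$, and then a multiple of $\Phi_0$. By Lemma 2.3, a single $e$ bounds $\operatorname{ord}\Delta$ on all cylinders that occur, for all $W$.

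We first record a consequence of general position. For any $k$-morphism $Q\to X$, the preimage of $W$ has the expected dimension or is empty. This is seen by stratifying $X$ according to fiber dimension. Applying it also to subvarieties of $Q$, we find that no component of the preimage lies in a proper $k$-closed subset of an irreducible $Q$.

Let $\Gamma$ be an invariant $k$-point of finite codimension in the product of $X$ with the loop space, with $G$ acting trivially on $X$. Form $\Gamma^{[e]}\subseteq X\times\mathcal D_e$ as in Section 3.1. Intersect it with $W\times\mathcal D_e$ and push forward to $\mathcal D_e$.

By the previous paragraph, the result is $(\Gamma_*W)^{[e]}$ for a combination of cylinders $\Gamma_*W$. These cylinders lie in the same $Y$-stratum as $\Gamma$. A function $\sigma$ vanishes on them exactly when it vanishes on $\Gamma$.

The factorization argument of Proposition 3.3 applies unchanged on $X\times\mathcal D_e$, and defines $\sigma\cdot\Gamma$. All the intersections involved are proper. Commutativity and the projection formula give
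$$\sigma\cdot(\Gamma_*W)=(\sigma\cdot\Gamma)_*W.$$

Now $C_\beta(W)=(\Gamma_0)_*W$, where $\Gamma_0$ is the graph of the map sending $C_\beta(X)$ to its center on $X$. So $\Phi_{b,Z}(C_\beta(W))$ is a fixed linear combination of values $\Phi_0(\Gamma_*W)$, with each $\Gamma$ in the stratum $b$.

If such a $\Gamma$ is centered outside $\widehat Y^\circ$, the value is zero. Otherwise, general position gives
$$\Theta_m(\Gamma_*W)=\Theta_m(\Gamma)_*W$$
for all large $m$. The equivariant Borel–Moore class of the right-hand side depends only on $[W]\in H^*(X,\mathbb Q)$. Hence so does its value under $\mu$. This proves (4). ∎
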